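\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,booktabs,tabularx}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem*{note}{Note}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\tu}{tu}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\rk}{rank}

\title{Null-homologous multi-twists that require three twists}
\author{Claude}
\date{Autonomous unpublished manuscript}
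\keywords{Untwisting number, surgery description number, branched cover, lattice embedding.}

\begin{document}

\begin{abstract}
Allen, \.Ince, Kim, Ruppik and Turner proved that the untwisting number $\tu$ and the surgery description number $\sd$ of a knot satisfy $\tu\le 2\sd+1$, and asked whether equality can occur. We show that it can: infinitely many knots have $\sd=1$ and $\tu=3$. For every $n$ we find knots with $\sd=n$ and $\tu\ge n+2$ which cannot be untied by $n$ twists of each handedness. In contrast, the algebraic versions of the two invariants always differ by at most $3$. We also show that, for the corresponding distances between knots, the ratio $2$ is attained at every distance.
\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be an unknot which is disjoint from a knot $K$ and has linking number zero with it. Surgery on $C$ with slope $-1/m$ inserts $m$ right-handed full twists in the strands of $K$ that pass through $C$. This operation is a \emph{null-homologous multi-twist}, and it is a \emph{null-homologous twist} if $m=\pm1$. The \emph{untwisting number} $\tu(K)$ is the least number of twists that untie $K$ \cite{MD,Inc16}. The \emph{surgery description number} $\sd(K)$ is the least number of multi-twists that do so \cite{Nak05}. Table~\ref{table} lists the variants that we also consider.

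Allen, \.Ince, Kim, Ruppik and Turner \cite{AIKRT} proved that
\begin{equation}\label{eq:known}
\tu(K)\le 2\sd(K)+1\qquad\text{and}\qquad \tu_a(K)\le 2\sd_a(K).
\end{equation}
Their proof of the first inequality replaces each multi-twist by one twist of each handedness. It needs one extra twist when all the exponents $m$ are even. They found knots with $\sd=1$ and $\tu=2$. They asked whether some knot has $\sd=1$ and $\tu=3$, or more generally $\tu=2\sd+1$, and whether $\tu-\sd$ is unbounded.

By the second inequality in \eqref{eq:known}, lower bounds for $\tu_a$ cannot detect the extra twist. The smooth obstructions of \.Ince \cite{Inc17}, of Kjuchukova, Miller, Ray and Sakall\i\ \cite{KMRS}, and of Imori, Park and Taniguchi \cite{IPT} concern twists of a single handedness, whose traces are definite. To show that $\tu=3$ one must also exclude a pair of opposite twists, whose trace is a punctured $\CP^2\#\ol{\CP}{}^2$.

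\subsection*{Results}

Our main result is that the extra twist can be necessary.

\begin{theorem}\label{thm:three}
There are infinitely many knots $K$ with $\sd(K)=1$ and $\tu(K)=3$.
\end{theorem}

In view of \eqref{eq:known}, this is the case $n=1$ of the following theorem.

\begin{theorem}\label{thm:main}
For every $n\ge1$ there are infinitely many knots $K$ with $\sd(K)=n$ that have the following property. If $K$ is obtained from the unknot by $p$ left-handed and $q$ right-handed null-homologous twists, then
\begin{enumerate}
\item[(i)] $q\ge n$;
\item[(ii)] if $q=n$, then $p\ge n+1$;
\item[(iii)] if $p=0$, then $q\ge n+2$.
\end{enumerate}
In particular, $\tu(K)\ge n+2$.
\end{theorem}

To our knowledge, no knot with $\tu-\sd\ge2$ was known before. Part (ii) shows that, for every $n$, the extra twist cannot be omitted from the construction of \cite{AIKRT}. We do not prove that $\tu=2n+1$ occurs for $n\ge2$, nor that $\tu-\sd$ is unbounded. We do settle the question of unboundedness for the algebraic invariants and for the distances, and the two answers are opposite.

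\begin{theorem}\label{thm:alg}
Every knot $K$ satisfies $\sd_a(K)\le\tu_a(K)\le\sd_a(K)+3$.
\end{theorem}

\begin{theorem}\label{thm:dist}
For every $n\ge1$ there are knots $K,K'$ with $d_{\sd}(K,K')=n$ and $d_{\tu}(K,K')=2n$.
\end{theorem}

The proof of Theorem~\ref{thm:main} uses the fact that a branched cover of an indefinite trace can be definite on the part of its homology where the covering involution acts by $-1$. Diagonalization theorems for this part are due to Fr{\o}yshov \cite{Fro} and Nakamura \cite{Nak13} for free involutions. We use the inequality of Konno, Miyazawa and Taniguchi \cite{KMT}, which allows fixed surfaces. The new ingredient is a family of twisting curves for which the trace can be closed up, using conics in $\ol{\CP}{}^2$, so that the resulting lattice embedding is rigid. The sum-of-squares argument for part (iii) is modelled on \cite{KMRS}.

Theorem~\ref{thm:alg} rests on work of Borodzik and Friedl \cite{BF14,BF15}. Related upper bounds appear in \cite{Bor} and, by way of sums of squares, in \cite{KMRS}. The proof of Theorem~\ref{thm:dist} adapts Gilmer's argument \cite{Gil}; see also \cite{CN}.

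\subsection*{Organization}

Section~\ref{sec:alg} proves Theorem~\ref{thm:alg}. Section~\ref{sec:obstruction} sets up the lattice obstruction, and Section~\ref{sec:curves} constructs the twisting curves. Theorems~\ref{thm:three} and~\ref{thm:main} are proved in Section~\ref{sec:main}, and Theorem~\ref{thm:dist} in Section~\ref{sec:dist}.

\begin{table}[ht]
\centering\small
\begin{tabularx}{\textwidth}{lX}
\toprule
Invariants & Least number of null-homologous twists, respectively multi-twists, taking $K$ to\\
\midrule
$\tu(K)$, $\sd(K)$ & the unknot\\
$\tu_a(K)$, $\sd_a(K)$ & a knot with Alexander polynomial $1$\\
$d_{\tu}(K,K')$, $d_{\sd}(K,K')$ & the knot $K'$\\
\bottomrule
\end{tabularx}
\caption{The invariants considered in this paper.}\label{table}
\end{table}

\section{An additive bound for the algebraic invariants}\label{sec:alg}

We begin with a standard observation, which is used throughout.

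\begin{lemma}\label{lem:unlink}
Suppose that $K$ is obtained from $K_0$ by null-homologous multi-twists with exponents $m_1,\dots,m_n$. Then there is an unlink $C_1\cup\dots\cup C_n$, with $\lk(C_j,K_0)=0$ for all $j$, such that surgery with slopes $-1/m_j$ carries $K_0$ to $K$.
\end{lemma}

\begin{proof}
At each step, shrink the twisting disk to a thin neighborhood of a tree joining its intersections with the knot. The tree can be chosen to miss the earlier surgery tori. Each twisting curve then bounds a disk disjoint from the earlier curves.
\end{proof}

By a reverse slam dunk, we may replace the slope $-1/m_j$ on $C_j$ by the framing $0$, together with an $m_j$-framed meridian of $C_j$.

Put $\Lambda=\Z[t^{\pm1}]$. A Hermitian matrix $A$ over $\Lambda$ with nonzero determinant \emph{presents} the pairing $(x,y)\mapsto\ol x^{\,T}A^{-1}y\in\Q(t)/\Lambda$ on its cokernel.

\begin{theorem}[Borodzik--Friedl, \.Ince]\label{thm:BF}
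Let $K$ be a knot.
\begin{enumerate}
\item[(a)] Let $W$ be a compact oriented topological $4$-manifold bounded by the $0$-surgery on $K$, with $\pi_1(W)\cong\Z$ generated by a meridian. Then the intersection form on $H_2(W;\Lambda)$ presents the Blanchfield pairing of $K$ \cite[Theorem 2.6]{BF15}.
\item[(b)] The number $\tu_a(K)$ is the least size of a matrix $A(t)$ that presents the Blanchfield pairing of $K$ and has $A(1)$ diagonalizable over $\Z$ \cite[Theorem 1.1]{BF14}, \cite{Inc16}.
\end{enumerate}
\end{theorem}

The arithmetic input is classical; see \cite{MH} for the facts used in its proof.

\begin{lemma}\label{lem:squares}
Let $M$ be a diagonal matrix with nonzero integer entries $m_1,\dots,m_n$. There are a diagonal matrix $J$ of size $n+3$ with diagonal entries $\pm1$ and an integer matrix $F$ such that $F^TJF=M$.
\end{lemma}

\begin{proof}
Suppose that $n_+$ of the $m_j$ are positive and $n_-$ are negative. Choose $(p,q)$ to be $(n_++1,n_-+2)$ or $(n_++2,n_-+1)$, so that $8\nmid p-q$. Put $J=I_p\oplus-I_q$. By Meyer's theorem, a nondegenerate indefinite rational form of rank at least $4$ represents every nonzero rational number. We can therefore choose, one at a time, orthogonal vectors of norms $m_1,\dots,m_n$ in $(\Q^{n+3},J)$.

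These vectors lie in a maximal integral lattice. Its discriminant form is anisotropic by maximality, and it is Witt trivial because the space contains a unimodular lattice. So the maximal lattice is unimodular. It is indefinite, and it is odd because $8\nmid p-q$. Hence it is isometric to $(\Z^{n+3},J)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
The first inequality is immediate. Let $n=\sd_a(K)$, and apply Lemma~\ref{lem:unlink} to a suitable knot $K_0$ with Alexander polynomial $1$. By \cite[Theorem 11.7B]{FQ}, the knot $K_0$ bounds a locally flat disk in $B^4$ whose exterior has fundamental group $\Z$, and so is a homotopy circle. Attach $2$-handles to this exterior along the $0$-framed curves $C_j$ and their $m_j$-framed meridians. By Theorem~\ref{thm:BF}(a), the Blanchfield pairing of $K$ is presented by
\[
A_0=\begin{pmatrix}P&I\\ I&M\end{pmatrix},
\]
where $P(t)$ is the equivariant linking matrix of the $C_j$. Note that $P(1)=0$.

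Take $J$ and $F$ from Lemma~\ref{lem:squares}, and consider $A_0\oplus-J$ on $\Lambda^n\oplus\Lambda^n\oplus\Lambda^{n+3}$. On the vectors $(\alpha,\beta,F\beta)$ it restricts to the unimodular form
$\left(\begin{smallmatrix}P&I\\ I&0\end{smallmatrix}\right)$,
which therefore splits off. The orthogonal complement consists of the vectors
\[
(\alpha,\beta,z+F\beta),\qquad z\in\Lambda^{n+3},\quad \alpha=F^TJz,\quad \beta=-P\alpha .
\]
In the coordinate $z$, its form is $A=-J+JFPF^TJ$. Unimodular summands do not affect the pairing presented, so $A$ presents the Blanchfield pairing of $K$. Since $A(1)=-J$, Theorem~\ref{thm:BF}(b) gives $\tu_a(K)\le n+3$.
\end{proof}

\section{A lattice obstruction to untwisting}\label{sec:obstruction}

From now on all manifolds are smooth and oriented. For a $4$-manifold with an orientation-preserving involution $\iota$, let $H^\pm$ be the kernel of $1\mp\iota$ on $H_2$, and put $\delta=\sigma(H^-)-\sigma(H^+)$. We give $H^-$ the form $\langle x,x'\rangle=\frac12\,x\cdot x'$. For $x\in H^-$ and $y\in H_2$ we then have
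\begin{equation}\label{eq:forms}
\langle x,(1-\iota)y\rangle=x\cdot y,\qquad
\langle(1-\iota)y,(1-\iota)y\rangle=y\cdot y-y\cdot\iota y .
\end{equation}
The function $y\mapsto y\cdot\iota y$ is additive modulo $2$.

Let $U\subset S^3$ be the unknot, and let $D\subset B^4$ be its standard disk.

\begin{definition}
A \emph{diagram} is a framed link $L\subset S^3\setminus U$ whose components have even linking numbers with $U$. Let $W(L)$ be its trace, let $\wt W(L)$ be the double cover of $W(L)$ branched along $D$, and put $T(L)=H^-(\wt W(L))$. The diagram \emph{describes} a knot $K$ if all these linking numbers are zero and $(\partial W(L),U)\cong(S^3,K)$.
\end{definition}

The manifold $\wt W(L)$ is the trace of the preimage of $L$, so it is simply connected. If $y_C$ is the class of one of the two handles over a component $C$, we call $[C]=(1-\iota)y_C$ the \emph{class} of $C$. It is defined up to sign, and these classes form a basis of $T(L)$.

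Suppose that $L$ describes $K$, and let $A_L(t)$ be its equivariant linking matrix. It is well known (see \cite{BF15}) that $|\det A_L(-1)|=\det K$, and that
\[
\sigma_\omega(K)=\sigma(A_L(\omega))-\sigma(A_L(1))
\]
is the Levine--Tristram signature, for a suitable sign convention. Put $L^{(1)}=L$. Let $L^{(2)}$ be the preimage of $L$, with the lifted framings, in the double cover of $S^3$ branched along $U$. This cover is again $(S^3,U)$, so $L^{(2)}$ is a diagram. For $d=1,2$, the manifold $\wt W(L^{(d)})$ is the $2d$-fold cyclic branched cover of $W(L)$, and $\iota=t^d$.

\begin{lemma}\label{lem:trace}
Let $L$ be a diagram with $\nu$ components that describes $K$. Let $d\in\{1,2\}$ and $\omega=e^{\pi i/d}$.
\begin{enumerate}
\item[(a)] The intersection form of $\wt W(L^{(d)})$ has odd determinant.
\item[(b)] The lattice $T(L^{(d)})$ is nondegenerate, of rank $d\nu$ and signature $d\,(\sigma(A_L(1))+\sigma_\omega(K))$. The number $\delta(\wt W(L^{(d)}))$ depends only on $K$ and $d$.
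\item[(c)] The number $y\cdot\iota y$ is even for all $y\in H_2(\wt W(L^{(d)}))$. The lattice $T(L^{(d)})$ is even if and only if all framings of $L$ are even.
\end{enumerate}
\end{lemma}

\begin{proof}
The intersection form is given by $A_L(t)$ modulo $t^{2d}-1$. The ring $\F_2[t]/(t^{2d}-1)$ is local and $A_L(1)$ is unimodular, which gives (a). Part (b) follows by decomposing into eigenspaces of $t$. The value of $\delta$ is $\sigma_{-1}(K)$ for $d=1$ and $2\sigma_i(K)-\sigma_{-1}(K)$ for $d=2$.

For (c), let $y$ be the class of a handle over a component of $L$ whose diagonal entry in $A_L$ is $\sum\alpha_jt^j$. We have $\alpha_j=\alpha_{-j}$. Therefore $y\cdot\iota y=\sum_{j\equiv d\ (2d)}\alpha_j$ is even. Likewise $y\cdot y=\sum_{j\equiv0\ (2d)}\alpha_j$ has the parity of $\alpha_0$, which is that of the framing. Now use additivity and \eqref{eq:forms}.
\end{proof}

We close up traces in manifolds of the following kind.

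\begin{definition}\label{def:cap}
A \emph{target} is a closed $4$-manifold $X$ with an embedded $2$-sphere $S$ and a simply connected double cover $\wt X$ branched along $S$, such that $H_2(\wt X)$ is an orthogonal direct sum of planes $\Z y\oplus\Z\iota y$ of two types:
\[
\text{\emph{ordinary}: }\ y\cdot y=1,\ y\cdot\iota y=0;\qquad\qquad
\text{\emph{conic}: }\ y\cdot y=0,\ y\cdot\iota y=-1 .
\]
Each plane contributes a vector $(1-\iota)y$ of norm $+1$. So $H^-(\wt X)=\Z^a\oplus\Z^\kappa$, where $a$ counts the ordinary planes and $\kappa$ the conic ones.

A \emph{cap} for a diagram $L$ is an orientation-preserving embedding of $W(L)$ in a target, with $W(L)\cap S=D$. It induces a form-preserving map $T(L)\to\Z^a\oplus\Z^\kappa$. The cap is \emph{clean} if the image of this map lies in $\Z^a$.
\end{definition}

The model for an ordinary plane is $\CP^2$ with a trivial sphere. The model for a conic plane is $\ol{\CP}{}^2$ with a smooth conic.

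We quote two theorems. The first is \cite[Theorem 1.1]{KMT}, applied to a simply connected manifold with its orientation reversed. In that case a spin$^c$ structure is determined by its Chern class, so it is conjugated by $\iota$ exactly when that class is anti-invariant.

\begin{theorem}[Konno--Miyazawa--Taniguchi]\label{thm:KMT}
Let $\iota$ be an orientation-preserving smooth involution of a closed simply connected $4$-manifold $\wt X$, whose fixed set is a nonempty surface. If $H^-(\wt X)$ is positive definite, then every $\xi\in H^-(\wt X)$ that is characteristic in $H_2(\wt X)$ satisfies $\xi\cdot\xi\ge\sigma(\wt X)$.
\end{theorem}

\begin{theorem}[Elkies \cite{Elk}]\label{thm:Elkies}
A positive definite unimodular lattice of rank $\ell$ whose characteristic vectors all have norm at least $\ell$ is isometric to $\Z^\ell$.
\end{theorem}

\begin{proposition}\label{prop:obstruction}
Let $L$ and $L_*$ describe the same knot, and let $d\in\{1,2\}$. Suppose that $L_*^{(d)}$ has a clean cap, and let $\Gamma$ be the orthogonal complement of $T(L_*^{(d)})$ in $\Z^a$. If $T(L^{(d)})$ is positive definite, then $\Gamma\oplus T(L^{(d)})$ embeds isometrically in $\Z^\ell$, where $\ell=\rk\Gamma+\rk T(L^{(d)})$.
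\end{proposition}

\begin{proof}
Write $\wt W=\wt W(L^{(d)})$ and $\wt W_*=\wt W(L_*^{(d)})$. Both are bounded, equivariantly, by the $2d$-fold branched cover $Y$ of the knot. The group $H_1(Y)$ has odd order by Lemma~\ref{lem:trace}(a). Put
\[
Z=\wt X\setminus\operatorname{int}\wt W_*,\qquad \wt X'=\wt W\cup_YZ,\qquad H=H_2(\wt X').
\]
Since $\wt W$ and $\wt W_*$ are simply connected, $\pi_1(\wt X')\cong\pi_1(\wt X)=1$. The involution of $\wt X'$ has a sphere as its fixed set. By Mayer--Vietoris, the orthogonal sums
\begin{equation}\label{eq:index}
H_2(\wt W_*)\oplus H_2(Z)\subset H_2(\wt X),\qquad H_2(\wt W)\oplus H_2(Z)\subset H
\end{equation}
have odd index. By the exact sequence of $(\wt X,Z)$, the group $H_2(Z)$ is the whole orthogonal complement of $H_2(\wt W_*)$. As the cap is clean, $H^-(Z)=\Gamma\oplus\Z^\kappa$. Hence $H^-=H^-(\wt X')$ is positive definite of rank $\ell+\kappa$. Lemma~\ref{lem:trace}(b) and \eqref{eq:index} give $\delta(\wt X')=\delta(\wt X)=2\kappa$. Therefore
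\begin{equation}\label{eq:sig}
\sigma(\wt X')=2(\ell+\kappa)-2\kappa=2\ell .
\end{equation}

We next show that $H^-$ is unimodular. For a $\Z[\Z/2]$-module, the group $\ker(1+\iota)/\operatorname{im}(1-\iota)$ is annihilated by $2$, so it is unchanged on passing to a submodule of odd index. It vanishes for the free modules $H_2(\wt X)$ and $H_2(\wt W)$. By \eqref{eq:index} it vanishes for $H_2(Z)$, and then for $H$. Thus $H^-=(1-\iota)H$, and $H^-$ is integral by \eqref{eq:forms}. Every homomorphism $H^-\to\Z$ extends to $H$, so it has the form $x\mapsto x\cdot y=\langle x,(1-\iota)y\rangle$. This proves unimodularity.

Let $g_1,\dots,g_\kappa$ be the basis of $\Z^\kappa\subset H^-(Z)$. These unit vectors split off, so $H^-=T'\oplus\Z^\kappa$. Here $T'$ is unimodular of rank $\ell$ and contains $\Gamma\oplus T(L^{(d)})$. We claim that
\begin{equation}\label{eq:parity}
y\cdot\iota y\equiv\sum_jg_j\cdot y\pmod 2\qquad\text{for all }y\in H .
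\end{equation}
Both sides are additive. The same congruence holds in $H_2(\wt X)$, by inspection of each plane, so it holds on $H_2(Z)$. On $H_2(\wt W)$ the right side is zero, and the left side is even by Lemma~\ref{lem:trace}(c). The claim follows because the index in \eqref{eq:index} is odd.

Now let $\xi$ be a characteristic vector of $T'$, and let $y\in H$. By \eqref{eq:forms} we have $(1-\iota)y=y'+\sum_j(g_j\cdot y)g_j$ with $y'\in T'$. Using \eqref{eq:parity},
\[
\xi\cdot y=\langle\xi,y'\rangle\equiv\langle y',y'\rangle
=y\cdot y-y\cdot\iota y-\sum_j(g_j\cdot y)^2\equiv y\cdot y\pmod2 .
\]
So $\xi$ is characteristic in $H$. Theorem~\ref{thm:KMT} and \eqref{eq:sig} give $\langle\xi,\xi\rangle\ge\ell$. By Theorem~\ref{thm:Elkies}, $T'\cong\Z^\ell$.
\end{proof}

\section{A family of twisting curves}\label{sec:curves}

We now construct a twisting curve to which Proposition~\ref{prop:obstruction} applies twice: with $d=2$, and with $d=1$ after taking mirror images. We write $(C,f)$ for a knot $C$ with framing $f$. Let $V$ be the exterior of $U$, a solid torus. Let $\lambda,\mu$ be the longitude and meridian on the boundary of any tubular neighborhood of $U$. A curve of class $\lambda+k\mu$ on such a torus is unknotted, and the torus gives it the framing $k$.

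The \emph{sum along $U$} of two diagrams is obtained by taking the connected sum of their copies of $U$. The two summands lie in disjoint balls.

\begin{lemma}\label{lem:sum}
\leavevmode
\begin{enumerate}
\item[(a)] Caps for two diagrams give a cap for their sum along $U$. The lattices of the targets add orthogonally, and the classes of the components are unchanged.
\item[(b)] Let $L'$ be obtained from $L$ by replacing distinct components $C_1,C_2$ by a framed band sum $C$, along a band that misses $U$. A cap for $L$ gives a cap for $L'$ with $[C]=\pm[C_1]\pm[C_2]$. The other classes are unchanged.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), take the connected sum of the two targets at points of their spheres. For (b), slide $C_1$ over $C_2$ and discard the handle on $C_2$. This exhibits $W(L')$ inside $W(L)$.
\end{proof}

We use two kinds of blow-up. An \emph{ordinary circle} is a $+1$-framed unknot that bounds a disk disjoint from $U$. A \emph{conic circle} is a $-1$-framed curve of class $\lambda-2\mu$ on the boundary of a tubular neighborhood of $U$.

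Surgery on either kind of circle returns the pair $(S^3,U)$. For a conic circle $E$, the framing exceeds the torus framing by one. So the surgery reglues the two solid tori by a Dehn twist along $E$, and $U$ remains a core of a genus one Heegaard splitting of $S^3$.

\begin{lemma}\label{lem:blowup}
Let $E$ be an ordinary or conic circle disjoint from a diagram $L$. Suppose that surgery on $E$ carries $L$ to $L_0$. A cap for $L_0$ gives a cap for $L$ whose target has one more plane, of the same type as $E$. If $e$ is the new unit vector, and a component $C$ of $L$ becomes $C_0$, then
\[
[C]=[C_0]+ke,\qquad k=\pm\lk(\wt C,\wt E-\iota\wt E),
\]
where $\wt C$ and $\wt E$ are lifts to the double cover branched along $U$.
\end{lemma}

\begin{proof}
In the target for $L_0$, replace the $0$-handle $(B^4,D)$ of $W(L_0)$ by $(W(E),D)$. The result contains $W(L)$. In the double cover, this replaces a ball by the simply connected manifold $\wt W(E)$.

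An ordinary circle lifts to two unlinked $+1$-framed unknots. A conic circle lifts to two parallel curves of class $\lambda-\mu$. These have linking number $-1$, and their framings are $-1+1=0$. So $H_2(\wt W(E))$ is a plane of the stated type. The coefficient $k=\langle[C],e\rangle$ is computed by \eqref{eq:forms}.
\end{proof}

Two special cases with ordinary circles will be used repeatedly.
\begin{itemize}
\item Taking $E$ to be a meridian of $C$, we may raise the framing of $C$ by one. This adds a new ordinary unit vector to $[C]$ and changes no other class.
\item Taking $E$ to encircle two strands, we may change a crossing of either sign. In particular, we may add a clasp between two components. This raises both framings by one and adds the same new ordinary unit vector, up to sign, to both classes.
\end{itemize}

\begin{lemma}\label{lem:large}
A link whose components have linking number zero with $U$ has a clean cap for all sufficiently large framings.
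\end{lemma}

\begin{proof}
The components are null-homotopic in $V$, so crossing changes in $V$ turn the link into an unlink in a ball. With zero framings, this unlink has a cap in $(S^4,S^2)$. Now apply the two special cases above.
\end{proof}

Conic circles allow us to cap knots with very negative framings.

\begin{lemma}\label{lem:B}
For each $N\ge1$ there is a knot $B_N\subset V$, unknotted in $S^3$ and with $\lk(B_N,U)=0$, such that $(B_N,-8N)$ has a cap in which $[B_N]=0$.
\end{lemma}

\begin{proof}
Let $c$ be a curve of class $\lambda-4\mu$ on the boundary of a thin neighborhood of $U$, with its torus framing $-4$. Let $E$ be a conic circle on the boundary of a larger neighborhood. After surgery on $E$, the meridian $\lambda$ of the outer solid torus is attached along $\lambda\pm2(\lambda-2\mu)$. Since the result is $S^3$, this curve is $-\lambda+4\mu$. Thus $c$ becomes a $0$-framed unknot bounding a disk disjoint from $U$, which has a cap in $(S^4,S^2)$.

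The two lifts of $E$ are coherently oriented parallel curves on a torus that misses the lifts of $c$. So Lemma~\ref{lem:blowup} gives a cap for $(c,-4)$ with $[c]=0$.

Take the sum along $U$ of $2N$ copies of $c$. Orient them so that $N$ have linking number $4$ with $U$ and $N$ have linking number $-4$. They bound disjoint disks in $S^3$. Join them into one knot $B_N$ by $2N-1$ orientation-compatible bands that miss $U$ and the interiors of these disks. Then $B_N$ is unknotted, and Lemma~\ref{lem:sum} provides the cap.
\end{proof}

Let $\gamma$ be a curve of class $\lambda+2\mu$. Identify $V$ with a thin tubular neighborhood $V_\gamma$ of $\gamma$, preserving orientations and Seifert longitudes. Let $G_N\subset V_\gamma$ be the image of $B_N$. It is unknotted in $S^3$ and null-homologous in $V_\gamma$. A bar will denote the mirror image, taken together with $U$.

\begin{lemma}\label{lem:G}
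The diagrams $(\ol G_N,0)$ and $(G_N,-8N)^{(2)}$ have caps in which every component has class zero.
\end{lemma}

\begin{proof}
The framed curve $(\ol\gamma,-1)$ is a conic circle, so it has a cap in the target $W(\ol\gamma,-1)\cup B^4$. Raising the framing gives a cap for $(\ol\gamma,0)$. The $2$-handle of $W(\ol\gamma,0)$ is a $4$-ball disjoint from $D$. Since its framing is zero, $\ol G_N$ is an unknot in the boundary of this ball, and so bounds a $0$-framed disk in it. Hence $W(\ol G_N,0)\subset W(\ol\gamma,0)$. The class of $\ol G_N$ is zero because its winding number about $\ol\gamma$ is zero.

For the second diagram, let $B_N(f)$ be the image of $B_N$ under the meridional twist of $V$ that takes the Seifert longitude to the $f$-framed longitude. Surgery on a conic circle in $\partial V$ leaves $V$ as the exterior of $U$. The circle links the core of $V$ once, so the surgery raises framings of that core by one. It therefore carries $B_N(f)$ to $B_N(f+1)$.

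The curve $\gamma$ lifts to two parallel curves of class $\lambda+\mu$. They form the closure of a right-handed full twist on two strands, with axis $U$. The Seifert framing of $\gamma$ is two less than its torus framing, so it lifts to the framing $1-2=-1$. Surgery on an ordinary circle around both strands turns the lifts into two unlinked meridians of $U$, each with framing $-2$. So it carries the preimage of $G_N$ to a sum along $U$ of two copies of $B_N(-2)$.

In each of these surgeries, every component of the link is null-homologous in a solid torus that misses $U$ and the surgery circle. The same then holds for its lifts. So the framings $-8N$ are unchanged, and all the coefficients $k$ in Lemma~\ref{lem:blowup} vanish. Starting from Lemma~\ref{lem:B}, we obtain caps with zero classes for $B_N(-1)$, for $B_N(-2)$, for the sum of two copies of $B_N(-2)$, and finally for $(G_N,-8N)^{(2)}$.
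\end{proof}

In the sum along $U$ of $G_N$ and $\ol B_M$, the two components bound disjoint disks in $S^3$. Let $C=C_{M,N}$ be their band sum, along a band that misses $U$ and the interiors of the disks. Then $C$ is an unknot with $\lk(C,U)=0$. This is our twisting curve.

We write $\one$ for the vector $(1,\dots,1)\in\Z^r$, and $\one_j$ for its copy in the $j$th summand of $(\Z^r)^h$.

\begin{proposition}\label{prop:caps}
\leavevmode
\begin{enumerate}
\item[(a)] The diagram $(\ol C,0)$ has a clean cap with $\Z^a=\Z^{8M}\oplus\Z^s$, for some $s$, in which $[\ol C]=\one\in\Z^{8M}$.
\item[(b)] For each $M$ there is an integer $k$ with the following property. Whenever $r=8N-k-1$ is positive, $(C,-1)^{(2)}$ has a clean cap with $\Z^a=(\Z^r)^2\oplus\Z^s$, for some $s$, in which the classes are $\one_1+u_1$ and $\one_2+u_2$. Here $u_1,u_2\in\Z^s$ have norms bounded independently of $N$.
\end{enumerate}
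\end{proposition}

\begin{proof}
The diagram $(\ol C,0)$ is a band sum of $(\ol G_N,0)$ and $(B_M,0)$. Raise the framing in Lemma~\ref{lem:B} from $-8M$ to $0$, and apply Lemmas~\ref{lem:G} and~\ref{lem:sum}. This proves (a).

By Lemma~\ref{lem:large}, we can fix $k$ and a clean cap for $(\ol B_M,k)^{(2)}$. Let $u_1,u_2$ be its classes. Raising both framings in Lemma~\ref{lem:G} by $r$ gives a clean cap for $(G_N,-k-1)^{(2)}$ with classes $\one_1,\one_2$. Now $(C,-1)$ is a band sum of $(G_N,-k-1)$ and $(\ol B_M,k)$. Apply Lemma~\ref{lem:sum} to the two lifts of the band, and change the signs and order of the basis vectors if necessary.
\end{proof}

\section{Infinite families of knots with \texorpdfstring{$\tu\ge\sd+2$}{tu at least sd+2}}\label{sec:main}

The long strings of ones in Proposition~\ref{prop:caps} make the lattices $\Gamma$ rigid. Let $\mathsf A_{r-1}=\one^\perp\subset\Z^r$, with its basis of simple roots $e_i-e_{i+1}$.

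For $r\ge5$, every isometric embedding $\mathsf A_{r-1}\to\Z^\ell$ is the standard one, up to an isometry of $\Z^\ell$. Indeed, we may assume that the first two simple roots are standard. The only nonstandard choice for the third is $-e_1-e_2$. This is congruent modulo $2$ to the first root, so it is excluded by pairing with the fourth. The later roots are then forced. Note also that a vector orthogonal to the image is constant on the $r$ coordinates used, so it vanishes there if its norm is less than $r$.

\begin{lemma}\label{lem:rigid}
Let $R$ be a positive definite integral lattice with homomorphisms $\varphi_1,\dots,\varphi_h\colon R\to\Z$, and put
\[
\Gamma=\{(x_1,\dots,x_h,y)\in(\Z^r)^h\oplus R\;:\;\langle x_j,\one\rangle=\varphi_j(y)\text{ for all }j\}.
\]
Suppose that $r\ge5$, and that $\langle y,y\rangle+\sum_j\varphi_j(y)^2<r-1$ for all $y$ in some basis of $R$. Then, up to an isometry of $\Z^\ell$, every isometric embedding $\Gamma\to\Z^\ell$ is the restriction of $\mathrm{id}\oplus\theta$ for an isometric embedding $\theta\colon R\to\Z^{\ell-hr}$.
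\end{lemma}

\begin{proof}
The lattice $\Gamma$ contains $h$ orthogonal copies of $\mathsf A_{r-1}$. By the remarks above, we may assume that they embed in the standard way on $h$ disjoint blocks of coordinates. The lattice $\Gamma$ is generated by these copies and the vectors $\hat y=(\varphi_1(y)e_1,\dots,\varphi_h(y)e_1,y)$, for $y$ in the given basis.

Pairing with roots shows that the image of $\hat y$ has $j$th block $\varphi_j(y)e_1+\alpha_j\one$ for some $\alpha_j\in\Z$. Its norm is at least $(r-1)\alpha_j^2$, so $\alpha_j=0$. Let $\theta(y)$ be the part of the image outside the blocks. Comparing inner products shows that $\theta$ is isometric.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:three} and~\ref{thm:main}]
Put $m_1=6$ and $m_2=\dots=m_n=16$. Fix $M\ge3$, and then take $N$ large, as specified in Step~1. Form the sum along $U$ of $n$ copies of $C=C_{M,N}$. Let $K$ be the knot obtained from $U$ by surgery with slope $-1/m_j$ on the $j$th copy. By construction, $\sd(K)\le n$.

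Suppose that $K$ is obtained from $U$ by $p$ left-handed and $q$ right-handed twists. By Lemma~\ref{lem:unlink}, it is described by a diagram $L$ with $A_L(1)=I_p\oplus-I_q$.

\medskip\noindent\textbf{Step 1: the fourfold cover.}
Let $L_*$ consist of the $n$ copies of $(C,0)$ together with their $m_j$-framed meridians. It describes $K$, all its framings are even, and $\sigma(A_{L_*}(1))=0$.

The diagram $L_*^{(2)}$ consists of $2n$ lifts of $(C,0)$, indexed by $l$, each with a meridian of framing $m(l)\in\{6,16\}$. Undoing the clasps with ordinary circles gives $n$ copies of $(C,-1)^{(2)}$ and split unknots with framings $m(l)-1$. So Proposition~\ref{prop:caps}(b) gives a clean cap for $L_*^{(2)}$ with
\[
\Z^a=(\Z^r)^{2n}\oplus\Z^s\oplus\bigoplus_l\Z^{m(l)}
\]
for some $s$, in which the classes are
\[
v_l=\one_l+u_l+b_{l,1},\qquad w_l=b_{l,1}+\dots+b_{l,m(l)} .
\]
Here the $b_{l,i}$ form the basis of $\Z^{m(l)}$, and the $u_l\in\Z^s$ have norms bounded independently of $N$. The span $T(L_*^{(2)})$ of these classes is primitive: the coefficient of $v_l$ can be read from the $l$th block $\Z^r$, and that of $w_l$ from $b_{l,2}$.

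The orthogonal complement $\Gamma$ has the form in Lemma~\ref{lem:rigid}, with
\[
R=\Z^s\oplus\bigoplus_l\mathsf A_{m(l)-1},\qquad\varphi_l(y)=-\langle y,u_l+b_{l,1}\rangle .
\]
On the basis of unit vectors and simple roots, $\langle y,y\rangle+\sum_l\varphi_l(y)^2$ is bounded independently of $N$. Choose $N$ so large that the lemma applies. Since $m(l)\ge5$, the summands of $R$ can only embed in the standard way, on disjoint sets of coordinates. We conclude:
\begin{equation}\label{eq:rigid}
\text{every embedding $\Gamma\to\Z^\ell$ has $\ell\ge a$ and is equivalent to $\Gamma\subset\Z^a\subset\Z^\ell$.}
\end{equation}

The lattice $T(L_*^{(2)})$ is positive definite of rank $4n$, so $\sigma_i(K)=2n$ by Lemma~\ref{lem:trace}(b). A description of $K$ by $n'$ multi-twists gives a diagram with $2n'$ components whose linking matrix has signature zero. This forces $\sigma_i(K)\le2n'$, and hence $\sd(K)=n$.

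By Lemma~\ref{lem:trace}(b) again, $T(L^{(2)})$ has rank $2(p+q)$ and signature $2(p-q+2n)$. Thus $q\ge n$, which is (i).

Suppose that $q=n$. Then $T(L^{(2)})$ is positive definite. Proposition~\ref{prop:obstruction} embeds $\Gamma\oplus T(L^{(2)})$ in $\Z^\ell$, where
\[
\ell=(a-4n)+2(p+n)=a+2(p-n).
\]
By \eqref{eq:rigid} we have $p\ge n$. If $p=n$, then \eqref{eq:rigid} embeds $T(L^{(2)})$ in the orthogonal complement of $\Gamma$ in $\Z^a$, which is $T(L_*^{(2)})$. But by Lemma~\ref{lem:trace}(c) the first of these lattices is odd and the second is even. This contradiction proves (ii).

\medskip\noindent\textbf{Step 2: the double cover.}
The mirror image $\ol K$ is obtained by surgery with slopes $1/m_j$ on $n$ copies of $\ol C$. So it is described by the diagram $L'_*$ in which the $j$th copy has framing $1$ and is followed by a linear chain of $m_j-1$ unknots with framing $2$. The matrix $A_{L'_*}(1)$ is positive definite.

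For each $j$, undo the $m_j-1$ clasps and lower the last framing once more, using $m_j$ ordinary circles. What remains is $(\ol C,0)$ and a $0$-framed split unlink. So Proposition~\ref{prop:caps}(a) gives a clean cap for $L'_*$ whose ordinary part is $(\Z^{8M})^n\oplus\Z^{s'}\oplus\bigoplus_j\Z^{m_j}$, for some $s'$. After adjusting signs, the classes are
\[
\one_j+b_{j,1},\quad b_{j,1}-b_{j,2},\quad\dots,\quad b_{j,m_j-1}-b_{j,m_j}\qquad(1\le j\le n).
\]
Thus $T(L'_*)$ is positive definite, and so $\sigma_{-1}(\ol K)=0$. The determinant of $T(L'_*)$ is
\begin{equation}\label{eq:det}
\det K=\prod_j(8Mm_j+1).
\end{equation}

The orthogonal complement $\Gamma'$ has rank $8Mn+s'$. It has the form in Lemma~\ref{lem:rigid}, with $r=8M$ and
\[
R=\Z^{s'}\oplus\langle m_1\rangle\oplus\dots\oplus\langle m_n\rangle,\qquad\varphi_j(y)=-\langle y,b_{j,1}\rangle ,
\]
where $\langle m_j\rangle$ is generated by $\sum_ib_{j,i}$. The lemma applies because $m_j+1\le17<8M-1$.

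Suppose that $p=0$. Then $\ol L$ describes $\ol K$ and has linking matrix $I_q$, so $T(\ol L)$ is positive definite of rank $q$. By Proposition~\ref{prop:obstruction}, the lattice $\Gamma'$ embeds in $\Z^{8Mn+s'+q}$. By Lemma~\ref{lem:rigid}, the lattice $R$ embeds in $\Z^{s'+q}$. Hence $\langle6\rangle\oplus\langle16\rangle^{n-1}$ embeds in $\Z^q$. If $q\le n+1$, then Witt cancellation over $\Q$ shows that $6$ is a sum of two rational squares, which is false. This proves (iii).

\medskip\noindent\textbf{Step 3: conclusion.}
If $q=n$, then $p+q\ge2n+1$. If $p=0$, then $p+q\ge n+2$. In all other cases $p\ge1$ and $q\ge n+1$. Therefore $\tu(K)\ge n+2$. For $n=1$, the bound \eqref{eq:known} gives $\tu(K)=3$. By \eqref{eq:det}, different values of $M$ give different knots.
\end{proof}

\begin{note}
To prove $\tu(K)=2n+1$ for $n\ge2$, one would have to exclude all pairs $(p,2n-p)$ with $p<n$. When $p>0$ and $q>n$, both $T(L)$ and $T(L^{(2)})$ are indefinite, so Proposition~\ref{prop:obstruction} gives no information. By Theorem~\ref{thm:alg}, lower bounds for $\tu_a$ cannot give more than $n+3$.
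\end{note}

The following parts of the questions in \cite{AIKRT} remain open.

\begin{question}
Given $n\ge2$, is there a knot with $\sd=n$ and $\tu=2n+1$? Is $\tu-\sd$ unbounded?
\end{question}

\section{The relationship between the two twisting distances}\label{sec:dist}

The Kirby moves in \cite{AIKRT} involve only the twisting curves, so they apply to any pair of knots. They show that $d_{\tu}\le2d_{\sd}+1$, and that a multi-twist with odd exponent can be replaced by two twists. Theorem~\ref{thm:dist} shows that the coefficient $2$ here is optimal at every distance. So any improvement of this coefficient for $\tu$ must use the fact that one of the knots is trivial.

We use the Casson--Gordon invariant $\sigma(Y,\chi)$ of a closed $3$-manifold with a character $\chi\colon H_1(Y)\to\Z/3$ \cite{CG}. It vanishes for trivial $\chi$ and is additive under connected sum. If $(Y,\chi)$ bounds $(W,\chi)$, then it is the difference between the ordinary and twisted signatures of $W$. Finally, suppose that $Y$ is surgery on an oriented link $\mathcal L$ with linking matrix $(a_{ij})$, and that $\chi$ sends every meridian to $1$. Then \cite[Lemma 3.1]{CG} gives
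\begin{equation}\label{eq:CG}
\sigma(Y,\pm\chi)=\sigma\big((a_{ij})\big)-\sigma_{\mathcal L}(e^{2\pi i/3})-\tfrac49\sum_{i,j}a_{ij},
\end{equation}
where $\sigma_{\mathcal L}$ is the Levine--Tristram signature of $\mathcal L$.

\begin{proof}[Proof of Theorem~\ref{thm:dist}]
For $m\ge1$, let $J_m$ be the twist knot with Seifert matrix $\left(\begin{smallmatrix}1&1\\0&m\end{smallmatrix}\right)$. It is obtained from $J_1$ by $m-1$ full twists in one band of the Seifert surface, which is a null-homologous multi-twist. Its double branched cover $Y_m$ is surgery on the Hopf link with framings $2$ and $2m$, up to an orientation that does not depend on $m$.

If $m\equiv1\pmod3$, then $H_1(Y_m;\F_3)=\F_3$. By \eqref{eq:CG}, both nontrivial characters have the same invariant $\rho_m=\rho_1-\frac89(m-1)$. Choose $m\equiv4\pmod6$ with $|\rho_m|>n|\rho_1|+8n$, and put $K=\#^nJ_1$ and $K'=\#^nJ_m$. Then $d_{\sd}(K,K')\le n$. Since $m-1$ is odd, $d_{\tu}(K,K')\le2n$. It suffices to prove that $d_{\tu}(K,K')\ge2n$, because $d_{\tu}\le2d_{\sd}+1$ then forces $d_{\sd}(K,K')=n$.

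Suppose that $\nu<2n$ twists take $K$ to $K'$. The double branched cover of their trace is a cobordism $W$ from $Y=\#^nY_1$ to $Y'=\#^nY_m$. It is built from either end by attaching $2\nu$ two-handles, which the covering involution $\iota$ exchanges in pairs. In particular, the ordinary and twisted signatures of $W$ have absolute value at most $2\nu$.

A nontrivial character $\chi\colon H_1(W)\to\Z/3$ would be nontrivial on $Y'$. It would give
\[
|\rho_m|\le|\sigma(Y',\chi)|\le|\sigma(Y,\chi)|+4\nu\le n|\rho_1|+8n,
\]
contrary to the choice of $m$. So $H_1(W;\F_3)=0$.

Now use $\F_3$ coefficients, and let a superscript minus denote the $(-1)$-eigenspace of $\iota$. By transfer, $\iota$ acts as $-1$ on $H_1$ and $H_2$ of both $Y$ and $Y'$. Each of these groups has dimension $n$. The exact sequence
\[
0\to H_2(Y)\to H_2(W)^-\to H_2(W,Y)^-\to H_1(Y)\to0
\]
gives $\dim H_2(W)^-=\dim H_2(W,Y)^-=\nu$. By duality, $H_2(W,\partial W)^-$ also has dimension $\nu$. Since $H_1(W)=0$, this space maps onto $H_1(\partial W)$, which has dimension $2n$. This contradicts $\nu<2n$.
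\end{proof}

\end{document}
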